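# Self-gravitating Brownian particles in two dimensions: the case of N coalescing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ overdamped Brownian particles with arbitrary masses, in gravitational interaction in $d=2$, that merge when they meet. This problem was solved for $N=2$ by Chavanis & Mannella. We solve it for every $N$ and every temperature when the initial positions are Gaussian or, more generally, isotropic. In the Gaussian case, the clusters evolve exactly like the connected components of a random graph. The link between particles $i$ and $j$ is present at time $t$, independently of the other links, with probability $1-(1+t/t_0)^{-Gm_im_j/2k_BT}$, and the cluster positions remain independent Gaussians. For arbitrary initial positions, we obtain the large time behavior of the probability of every partition into clusters. The probability that the coalescence is incomplete decays like $t^{-T_e/T}$ and the mean moment of inertia behaves like $t^{1-T_e/T}$, where $k_BT_e=Gm_{\min}(M-m_{\min})/2$. As a by-product, we obtain the density profile of the coalescing gas for $N\to+\infty$ at all times. Its Dirac peak is the giant component of an Erdős–Rényi graph.

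## 1 Introduction

Brownian particles with logarithmic attraction are a basic model of two-dimensional gravity in contact with a heat bath. They are also the particle version of the Keller–Segel model of chemotaxis. Attraction and diffusion scale in the same way, and the particles collide in finite time. Chavanis & Mannella [1] solved the case $N=2$. They computed the probability that the two particles have merged into a Dirac peak, and showed how this event modifies the virial theorem of [2].

Much has since been learned about $N\ge3$. The moment of inertia is a squared Bessel process [3–5]. When collisions are reflecting, the process has been constructed, and its collisions classified, by Fournier & Jourdain [5], Cattiaux & Pédèches [6] and Fournier & Tardy [7]. Tardy [8] proved uniqueness in law up to blow-up, and found the explicit law of the reflecting system started from a total collision. The model in which colliding particles merge was studied, formally and numerically, by Zhelezov & Fatkullin [9]. To our knowledge, neither the law of the first collision time nor the law of the clusters has been obtained for any $N\ge3$.

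In this paper, we show that the merging system is exactly solvable for all $N$. Our main result is that, for Gaussian initial positions, the clusters have the same law as if each pair of particles coalesced independently of all the others, according to the two-body law. No mean field approximation is made.

In Sec. 2, we define the model. In Sec. 3, we derive the exact solution for Gaussian initial positions and extend it to isotropic ones, a class that contains the initial condition of [1]. In Sec. 4, we treat arbitrary initial positions at large times. In Sec. 5, we add a harmonic trap, and in Sec. 6 we take the limit $N\to+\infty$. The Appendices contain a relaxation estimate and the comparison with $N=2$.

Several ingredients come from earlier work. The passage to a Schrödinger equation is the one used in [1]. The duality between attraction and repulsion that we deduce from it is an $N$-body form of the classical duality between Bessel processes of opposite indices [10]. The dynamics of the repulsive gas, including the absence of collisions, was studied by Bolley, Chafaï & Fontbona [11]. The mechanism that makes the partition a Markov process by itself is an intertwining in the sense of Rogers & Pitman [12]. The fact that a Newtonian drift preserves volume away from the masses also underlies gravitational allocation [13].

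Finally, Giraud [14] connected one-dimensional sticky gravitational dynamics, with inertia and without noise, to the *additive* coalescent. The process that appears here is the *multiplicative* coalescent, whose relation to random graphs is reviewed in [15].

## 2 The setting of the problem

### 2.1 The $N$-body equations and the merging rule

The particles $i=1,\dots,N$ have masses $m_i>0$ and total mass $M$. A state of the system consists of a partition $\sigma$ of $\{1,\dots,N\}$ into $|\sigma|$ clusters and a configuration $x=(\mathbf r_\alpha)_{\alpha\in\sigma}$. The cluster $\alpha$ has mass $m_\alpha=\sum_{i\in\alpha}m_i$. We call $\Omega_\sigma\subset\mathbb R^{2|\sigma|}$ the open set on which the positions are distinct. On this set,

$$
d\mathbf r_\alpha=-\frac{G}{\xi}\sum_{\gamma\ne\alpha}m_\gamma\frac{\mathbf r_\alpha-\mathbf r_\gamma}{|\mathbf r_\alpha-\mathbf r_\gamma|^2}\,dt+\sqrt{\frac{2\kappa}{m_\alpha}}\,d\mathbf W_\alpha,\qquad \kappa=\frac{k_BT}{\xi}. \tag{1}
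$$

Here $\xi$ is the friction, $T>0$ is the temperature, and the $\mathbf W_\alpha$ are independent planar Wiener processes.

When two clusters meet, they are replaced by their union at the meeting point, and Eq. (1) is restarted. This is the absorbing boundary condition of [1] and the inelastic rule of [9]. We prove in Sec. 3.3 that it defines the process for all times.

Initially, all the clusters are single particles. We denote the state at time $t$ by $(\Pi_t,X_t)$. We write $\sigma'\preceq\sigma$ when each cluster of $\sigma'$ is contained in a cluster of $\sigma$.

### 2.2 Properties of the logarithmic potential

With $\beta=1/k_BT$, we set

$$
a_{\alpha\gamma}=\frac{\beta Gm_\alpha m_\gamma}{2},\qquad
A_\sigma=\sum_{\{\alpha,\gamma\}}a_{\alpha\gamma}=\frac{\beta G}{4}\Big(M^2-\sum_{\alpha\in\sigma}m_\alpha^2\Big),\qquad
h_\sigma=\prod_{\{\alpha,\gamma\}}|\mathbf r_\alpha-\mathbf r_\gamma|^{2a_{\alpha\gamma}}, \tag{2}
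$$

where $\{\alpha,\gamma\}$ runs over the unordered pairs of distinct clusters. Thus $h_\sigma$ is the inverse of the Boltzmann factor. We omit the index $\sigma$ when the partition is fixed.

Operators without an index refer to the mass metric:

$$
\Delta=\sum_\alpha \frac{\Delta_\alpha}{m_\alpha},\qquad \nabla f\cdot\nabla g=\sum_\alpha\frac{\nabla_\alpha f\cdot\nabla_\alpha g}{m_\alpha}.
$$

Let

$$
L^\mp=\kappa\,(\Delta\mp\nabla\ln h\cdot\nabla). \tag{3}
$$

The generator of Eq. (1) is $L^-$. The operator $L^+$ generates the repulsive gas obtained by changing $G$ into $-G$.

The function $h$ is homogeneous of degree $2A$, so

$$
\sum_\alpha\mathbf r_\alpha\cdot\nabla_\alpha\ln h=2A. \tag{4}
$$

In the sense of distributions, we also have the Poisson equation

$$
\Delta\ln h=4\pi\sum_{\{\alpha,\gamma\}}a_{\alpha\gamma}\Big(\frac1{m_\alpha}+\frac1{m_\gamma}\Big)\delta(\mathbf r_\alpha-\mathbf r_\gamma). \tag{5}
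$$

In particular, $\ln h$ is harmonic in $\Omega$.

For either sign of $G$, the drift is homogeneous of degree $-1$. The dynamics is therefore invariant under $X_t\to\ell X_{t/\ell^2}$. For the same reason, for any $\nu>0$, the process

$$
\widetilde X_t=e^{-\nu t/2}X_{(e^{\nu t}-1)/\nu} \tag{6}
$$

obeys the same equations as $X_t$ with the additional drift $-\nu\mathbf r_\alpha/2$.

### 2.3 The virial theorem and the case $N=2$

Let $\mathbf R$ be the center of mass and $I=\sum_\alpha m_\alpha|\mathbf r_\alpha-\mathbf R|^2$ the moment of inertia. This quantity is continuous across mergers. Equation (4) gives $L^-I=4\kappa(|\sigma|-1-A_\sigma)$, and the quadratic variation of $I$ is $8\kappa I\,dt$ (see also [9]). Hence

$$
\frac{d\langle I\rangle}{dt}=4\kappa\,\big\langle|\Pi_t|-1-A_{\Pi_t}\big\rangle. \tag{7}
$$

To close this relation, we need the law of $\Pi_t$.

For $N=2$, this law was found in [1]. Let $r_0$ be the initial distance, $\mu$ the reduced mass, $D=\kappa/\mu$ and $a=a_{12}$. The probability that the particles are still separate is

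$$
\chi(t)=\frac1{\Gamma(a)}\int_0^{r_0^2/4Dt}u^{a-1}e^{-u}\,du. \tag{8}
$$

## 3 The case of Gaussian initial positions

### 3.1 The associated Schrödinger equation

We fix a partition with at least two clusters. Let $\Phi$ be smooth in $\Omega$. Consider the diffusion with generator $\kappa(\Delta+\nabla\Phi\cdot\nabla)$, killed at the limit $\tau$ of its exit times from an exhausting sequence of compact subsets of $\Omega$.

We apply Girsanov's theorem up to each of these exit times, remove the stochastic integral with Itô's formula, and pass to the limit by monotone convergence. The transition density is then

$$
p^\Phi_t(x,y)=e^{[\Phi(y)-\Phi(x)]/2}\,k_t(x,y),\qquad
k_t(x,y)=k^0_t(x,y)\,\mathbb E_{x\to y}\Big[e^{-\int_0^tV(X_s)\,ds}\Big], \tag{9}
$$

with

$$
V=\frac\kappa2\,\Delta\Phi+\frac\kappa4\,|\nabla\Phi|^2. \tag{10}
$$

Here $k_t^0$ is the kernel of the free diffusion $\kappa\Delta$, and $\mathbb E_{x\to y}$ is the average over its bridges.

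The collision set has codimension two, so the free diffusion and its bridges almost surely avoid it. The Schrödinger kernel $k_t$ is therefore strictly positive. It is also symmetric, because a reversed bridge is a bridge.

For $\Phi=\mp\ln h$, the first term of Eq. (10) vanishes in $\Omega$. *The attractive gas and the repulsive gas thus have the same Schrödinger potential.* Their transition densities $p^-$ and $p^+$ satisfy

$$
p^-_t(x,y)=p^+_t(y,x)=\frac{h(x)}{h(y)}\,p^+_t(x,y). \tag{11}
$$

The repulsive gas is never killed. To see this, let $H=\sum_\alpha m_\alpha r_\alpha^2+1/h$. The sets $\{H\le n\}$ are compact in $\Omega$. Harmonicity of $\ln h$ gives $L^+(1/h)=0$, and Eq. (4) then gives $L^+H=4\kappa(|\sigma|+A)$. The probability of reaching $H=n$ before time $t$ is therefore at most $[H(x)+4\kappa(|\sigma|+A)t]/n$, which tends to zero as $n\to+\infty$.

### 3.2 The density before the first collision

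We introduce the Gaussian density

$$
g^\sigma_s(x)=\prod_{\alpha\in\sigma}\frac{m_\alpha}{4\pi\kappa s}\exp\Big(-\frac{m_\alpha r_\alpha^2}{4\kappa s}\Big), \tag{12}
$$

and assume that $X_0$ has density $g_{t_0}$ for some $t_0>0$. This is the thermal equilibrium of an ideal gas in a harmonic trap. For equal masses, it describes independent and identically distributed Gaussian positions.

We have $\partial_sg_s=\kappa\Delta g_s$, and Eq. (4) gives $\kappa\nabla\ln h\cdot\nabla g_s=-Ag_s/s$. Consequently,

$$
w(t,y)=\Big(\frac{t_0}{t+t_0}\Big)^{A}g_{t+t_0}(y) \tag{13}
$$

is a bounded solution of $\partial_tw=L^+w$ in $\Omega$.

Let $Y$ be the repulsive gas started from $y$. Since it is never killed, $w(t-s,Y_s)$ is a bounded martingale for $0\le s\le t$. Using Eq. (11), we get

$$
w(t,y)=\int p_t^+(y,x)\,g_{t_0}(x)\,dx=\int g_{t_0}(x)\,p_t^-(x,y)\,dx.
$$

Therefore $w$ is the density of the attractive system on the event $\{\tau>t\}$. Integrating over $y$, we obtain

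$$
\mathbb P(\tau>t)=(1+t/t_0)^{-A}. \tag{14}
$$

### 3.3 The first collision

By Eq. (14), $\tau$ is almost surely finite. The drift in Eq. (1) is bounded by a constant times $\sum|\mathbf r_\alpha-\mathbf r_\gamma|^{-1}$, which is integrable against $w\,dy\,dt$ on bounded time intervals. The drift is thus almost surely absolutely integrable up to $\tau$. It follows that $X_\tau=\lim_{t\uparrow\tau}X_t$ exists and that Itô's formula holds up to $\tau$.

For a smooth, compactly supported function $f$ on $[0,\infty)\times\mathbb R^{2|\sigma|}$, this gives

$$
\mathbb E f(\tau,X_\tau)=\int f(0,y)\,w(0,y)\,dy+\int_0^\infty\!\!\int w\,(\partial_tf+L^-f)\,dy\,dt .
$$

The function $w$ is smooth in the whole space and $\nabla\ln h$ is locally integrable. We may therefore integrate by parts in the sense of distributions:

$$
\mathbb E f(\tau,X_\tau)=\int_0^\infty\!\!\int f\,\big(-\partial_tw+L^+w+\kappa w\,\Delta\ln h\big)\,dy\,dt. \tag{15}
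$$

The first two terms cancel. Hence the law of $(\tau,X_\tau)$ is the measure $\kappa w\,\Delta\ln h\,dy\,dt$, which is given by Eq. (5).

Let $\sigma'$ be the partition obtained by merging $\alpha$ and $\gamma$. From Eq. (12),

$$
4\pi\kappa\Big(\frac1{m_\alpha}+\frac1{m_\gamma}\Big)\,g_s^\sigma\Big|_{\mathbf r_\alpha=\mathbf r_\gamma}=\frac1s\,g_s^{\sigma'}. \tag{16}
$$

Combining Eqs. (5), (13), (15) and (16), we find

$$
\mathbb P\big(\tau\in dt,\ \alpha\text{ meets }\gamma,\ X_\tau\in dx'\big)=\frac{a_{\alpha\gamma}}{t+t_0}\Big(\frac{t_0}{t+t_0}\Big)^{A_\sigma}dt\;g^{\sigma'}_{t+t_0}(x')\,dx'. \tag{17}
$$

Thus exactly one pair collides, and the new configuration belongs to $\Omega_{\sigma'}$. Moreover, *it is again a Gaussian of the family (12), with the new masses.*

Since $g_{t_0}>0$, we have shown that, from almost every starting point, $\tau$ is finite, $X_\tau$ exists and the collision involves a single pair. From any given point of $\Omega$, we have $\tau>0$, and $X_\epsilon$ has a density on $\{\tau>\epsilon\}$. Using the Markov property and letting $\epsilon\to0$, we obtain the same conclusions for every starting point.

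The merging process is therefore well defined, for all masses and temperatures. It ends in a single cluster after exactly $N-1$ binary collisions.

### 3.4 The general solution

We now iterate Eq. (17). Suppose that, given the history of the partition up to its $k$-th jump, at time $\tau_k$, the configuration has density $g^\sigma_{\tau_k+t_0}$. This holds for $k=0$ with $\tau_0=0$. By the strong Markov property, Eqs. (13) and (17) apply with $t_0$ replaced by $\tau_k+t_0$. They show that:

- until the next jump, the conditional density of the configuration is $g^\sigma_{t+t_0}$;
- the pair $\{\alpha,\gamma\}$ merges at the rate $a_{\alpha\gamma}/(t+t_0)$;
- the induction hypothesis holds at the next jump.

After the last jump, the single cluster diffuses freely and the first property remains true.

These rates have a simple realization. Let $\tau_{ij}$, $i<j$, be independent random times with

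$$
\mathbb P(\tau_{ij}>t)=q(t)^{a_{ij}},\qquad q(t)=\frac{t_0}{t+t_0}. \tag{18}
$$

By Eq. (14), this is the coalescence law of the pair $\{i,j\}$ in isolation. Let $\mathcal G_t$ be the graph in which $i$ and $j$ are linked when $\tau_{ij}\le t$. Each absent link appears at the rate $a_{ij}/(t+t_0)$. Two components $\alpha$ and $\gamma$ therefore join at the rate

$$
\sum_{i\in\alpha,\,j\in\gamma}\frac{a_{ij}}{t+t_0}=\frac{a_{\alpha\gamma}}{t+t_0},
$$

which is the rate found above. We have proved our main result:

> *Let $N$, the masses and $T>0$ be arbitrary, and let the initial positions have density $g_{t_0}$. The process $(\Pi_t)_{t\ge0}$ has the same law as the process of connected components of $(\mathcal G_t)_{t\ge0}$. Given $(\Pi_s)_{s\le t}$, the cluster positions at time $t$ are independent Gaussians, with joint density $g^{\Pi_t}_{t+t_0}$.*

The components of a graph refine $\sigma$ if and only if no link joins two different clusters of $\sigma$. Hence

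$$
\mathbb P(\Pi_t\preceq\sigma)=q(t)^{A_\sigma}. \tag{19}
$$

Let $\chi_D^\alpha(t)$ be the probability that the restriction of $\mathcal G_t$ to $\alpha$ is connected. The complete distribution at time $t$ is

$$
\mathbb P(\Pi_t=\sigma,\ X_t\in dx)=q(t)^{A_\sigma}\prod_{\alpha\in\sigma}\chi_D^\alpha(t)\;g^\sigma_{t+t_0}(x)\,dx. \tag{20}
$$

### 3.5 The probability of total coalescence and the moment of inertia

Counting the colorings of the clusters of a partition $\Pi$ with $y$ colors gives the polynomial identity

$$
y^{|\Pi|}=\sum_{\sigma\succeq\Pi}y(y-1)\cdots(y-|\sigma|+1). \tag{21}
$$

We set $\Pi=\Pi_t$, differentiate at $y=0$, and average using Eq. (19). The probability that all the particles have formed a single Dirac peak is

$$
\chi_D(t)=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\;q(t)^{A_\sigma}. \tag{22}
$$

The same formula, applied to the particles of $\alpha$ alone, gives $\chi_D^\alpha$. For three equal masses, for example, $\chi_D=1-3q^{2a_{12}}+2q^{3a_{12}}$.

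Under $g_s^\sigma$, the variable $I/4\kappa s$ has the gamma law of shape $|\sigma|-1$. Differentiating Eq. (21) at $y=1$, we therefore obtain

$$
\langle I\rangle=4\kappa(t+t_0)\,\big\langle|\Pi_t|-1\big\rangle=4\kappa(t+t_0)\sum_{|\sigma|\ge2}(-1)^{|\sigma|}(|\sigma|-2)!\;q(t)^{A_\sigma}. \tag{23}
$$

This closes the virial theorem (7).

### 3.6 Isotropic initial positions

We now prescribe the initial moment of inertia $I_0$. We take the vector $(\sqrt{m_i}\,(\mathbf r_i-\mathbf R))_i$ uniformly distributed on the sphere of radius $\sqrt{I_0}$, in the space of dimension $2N-2$ to which it belongs. For $N=2$, this is the initial condition of [1]. We call *isotropic* any mixture of these distributions over $I_0$. The position of $\mathbf R$ plays no role.

By scale invariance, $\mathbb P(\Pi_t\preceq\sigma)$ and $\langle I\rangle/4\kappa t$ depend on $I_0$ and $t$ only through $z=I_0/4\kappa t$. The Gaussian initial condition is the mixture in which $z$ has density $\lambda^nz^{n-1}e^{-\lambda z}/\Gamma(n)$, where $n=N-1$ and $\lambda=t/t_0$. Equations (19) and (23) are thus Laplace transforms, which we can invert.

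Define

$$
F_n(A,z)=\frac1{\Gamma(A)}\int_0^zu^{A-1}e^{-u}\Big(1-\frac uz\Big)^{n-1}du,\qquad F_n(0,z)=1. \tag{24}
$$

The convolution theorem gives

$$
\int_0^\infty F_n(A,z)\,\frac{z^{n-1}}{\Gamma(n)}\,e^{-\lambda z}\,dz=\lambda^{-n}(1+\lambda)^{-A}. \tag{25}
$$

Comparing with Eq. (19), we obtain

$$
\mathbb P(\Pi_t\preceq\sigma)=F_{N-1}\Big(A_\sigma,\frac{I_0}{4\kappa t}\Big). \tag{26}
$$

Uniqueness of the Laplace transform gives this for almost every $z$. It then holds for every $z$, because the left side is monotone in $z$ and the right side is continuous. The probability of total coalescence follows by replacing $q^{A_\sigma}$ with $F_{N-1}(A_\sigma,z)$ in Eq. (22).

Each term of Eq. (23), divided by $4\kappa t$, is a multiple of $(1+\lambda^{-1})(1+\lambda)^{-A_\sigma}$. We use Eq. (25) for $n$ and for $n+1$. Since $\langle I\rangle$ is continuous in $t$ by Eq. (7), we get

$$
\langle I\rangle=\sum_{|\sigma|\ge2}(-1)^{|\sigma|}(|\sigma|-2)!\Big[4\kappa t\,F_{N-1}(A_\sigma,z)+\frac{I_0}{N-1}F_N(A_\sigma,z)\Big]. \tag{27}
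$$

Equations (26) and (27) extend the exact formulas of [1] to every $N$ (see Appendix B).

By scale invariance again, the order of the mergers has a law that does not depend on $I_0$. For every isotropic initial condition, each merger therefore selects the pair $\{\alpha,\gamma\}$ with probability proportional to $m_\alpha m_\gamma$, whatever the temperature.

## 4 The case of arbitrary initial positions

We now start from any configuration $x$ of $N$ distinct points, and write $\mathbb P_x$ for the law of the process. We fix a unit of time and write $\mathbb P_g$ for the Gaussian process with $t_0=1$.

### 4.1 Comparison with the Gaussian solution

Let $E$ be a measurable set of states. By the Markov property and interior regularity, $u(t,x)=\mathbb P_x((\Pi_t,X_t)\in E)$ is a smooth nonnegative solution of $\partial_tu=L^-u$ for $t>0$ and $x\in\Omega$.

We use the parabolic Harnack inequality [16, Sec. 7.1.4]. It states that, for a ball $\mathcal B$ with closure in $\Omega$, there is a constant $K_0$ such that every nonnegative solution satisfies

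$$
\sup_{\mathcal B}u(1,\cdot)\le K_0\inf_{\mathcal B}u(2,\cdot).
$$

We choose $\mathcal B$ containing $x$, and bound the infimum by the average of $u(2,\cdot)$ over $\mathcal B$ with weight $g_1$. This gives a constant $K=K(x)$, independent of $E$, such that

$$
\mathbb P_x\big((\Pi_1,X_1)\in E\big)\le K\,\mathbb P_g\big((\Pi_2,X_2)\in E\big). \tag{28}
$$

By the Markov property, the law of the entire trajectory after time $1$ under $\mathbb P_x$ is then at most $K$ times the law of the trajectory after time $2$ under $\mathbb P_g$. For $t\ge s\ge1$, the solution of Sec. 3.4 yields

$$
\mathbb P_x(\Pi_t=\sigma,\ X_t\in dy)\le K(t+2)^{-A_\sigma}\,g^\sigma_{t+2}(y)\,dy, \tag{29}
$$

$$
\mathbb P_x(\Pi_t=\sigma,\ \Pi_s\ne\sigma)\le K(t+2)^{-A_\sigma}\,\epsilon(s), \tag{30}
$$

where $\epsilon(s)=1-\prod_{\alpha\in\sigma}\chi_D^\alpha(s+1)$ tends to zero as $s\to+\infty$.

Indeed, in the graph, the event corresponding to Eq. (30) requires two things. No link joins different clusters of $\sigma$ at time $t+1$, and some cluster of $\sigma$ is internally disconnected at time $s+1$. These conditions involve disjoint sets of links, so they are independent.

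### 4.2 The probability of a partition at large times

Let $Z_\sigma=\int h_\sigma\,g_1^\sigma$. Suppose that the clusters of $\sigma$ start from a density $f$ bounded by a multiple of some $g_s^\sigma$. We prove in Appendix A that, in total variation as $t\to+\infty$,

$$
t^{A_\sigma}\,\mathbb P_f\big(\tau>t,\ X_t/\sqrt t\in dz\big)\longrightarrow\frac{\int fh_\sigma}{Z_\sigma}\;g^\sigma_1(z)\,dz. \tag{31}
$$

By Eq. (29), this applies to the density of $X_s$ on the event $\{\Pi_s=\sigma\}$, for any fixed $s\ge1$. Thus

$$
t^{A_\sigma}\,\mathbb P_x\big(\Pi_s=\Pi_t=\sigma,\ X_t/\sqrt t\in dz\big)\longrightarrow c_s\,g_1^\sigma(z)\,dz,\qquad
c_s=\frac{\mathbb E_x[h_\sigma(X_s);\,\Pi_s=\sigma]}{Z_\sigma}. \tag{32}
$$

The events $\{\Pi_s=\Pi_t=\sigma\}$ increase with $s\le t$. Hence $c_s$ is nondecreasing, and $c_s\le K$ by Eq. (29). Let $C_\sigma(x)$ be its limit as $s\to+\infty$.

This limit is positive. The function $y\mapsto\mathbb P_y(\Pi_1=\sigma)$ has a positive Gaussian average by Eq. (20), and the kernel $p_1^-$ is strictly positive. Therefore $\mathbb P_x(\Pi_2=\sigma)>0$, and $c_2>0$.

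By Eq. (30), the event omitted in Eq. (32) contributes at most $K\epsilon(s)$ in total variation. Letting first $t\to+\infty$ and then $s\to+\infty$, we obtain our second result:

> *For every initial configuration $x$ of distinct points and every partition $\sigma$, there is a constant $0<C_\sigma(x)<+\infty$ such that, in total variation as $t\to+\infty$,*
>
> $$
> t^{A_\sigma}\,\mathbb P_x\big(\Pi_t=\sigma,\ X_t/\sqrt t\in dz\big)\longrightarrow C_\sigma(x)\,g_1^\sigma(z)\,dz. \tag{33}
> $$

The Gaussian bound (29) shows that all the moments converge as well. Given the partition, the clusters are thus asymptotically distributed like free particles.

For the partition into single particles, Eq. (11) and the conservation of probability for the repulsive gas give $\mathbb E_x[h(X_s);\tau>s]=h(x)$. The amplitude is then explicit:

$$
\mathbb P_x(\tau>t)\sim\frac1Z\prod_{i<j}\Big(\frac{|\mathbf r_i-\mathbf r_j|^2}{t}\Big)^{a_{ij}}. \tag{34}
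$$

The constant $Z$ is the partition function of a trapped two-dimensional one-component plasma. For equal masses $m$ and $k_BT=Gm^2/2$, Ginibre's integral [17] gives $Z=(4\kappa/m)^{N(N-1)/2}\prod_{k=1}^Nk!$.

Equations (14) and (34) do not involve the merging rule. They therefore also describe the first collision of the Keller–Segel particle system of [5–8]. In the notation of [7], $a_{ij}=\theta/N$ and $A=\theta(N-1)/2$.

### 4.3 The critical temperature

Merging two clusters strictly decreases $A_\sigma$. Among the partitions with $|\sigma|\ge2$, the smallest exponent is therefore reached only with two clusters, for which $A_\sigma=\beta Gm_\alpha(M-m_\alpha)/2$.

This expression is strictly concave in $m_\alpha\in[m_{\min},M-m_{\min}]$, where $m_{\min}=\min_im_i$. It is smallest exactly when one of the two clusters is a single particle of mass $m_{\min}$. Its value is then $T_e/T$, with

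$$
k_BT_e=\frac{G\,m_{\min}(M-m_{\min})}{2}. \tag{35}
$$

Let $C(x)$ be the sum of the $C_\sigma(x)$ over these partitions. Summing Eq. (33), and using the convergence of the second moments, we find

$$
1-\chi_D(t)\sim C(x)\,t^{-T_e/T},\qquad \langle I\rangle\sim4\kappa\,C(x)\,t^{1-T_e/T}. \tag{36}
$$

For $T<T_e$, the mean time of total coalescence is finite and $\langle I\rangle\to0$. For $T=T_e$, $\langle I\rangle$ has a finite positive limit. For $T>T_e$, it diverges, although each realization eventually coalesces. The divergence is due to the rare realizations in which a lightest particle is still separate.

For $N=2$, $T_e$ is the temperature $T_*$ of [1]. For equal masses, $k_BT_e=(N-1)Gm^2/2$. As soon as $N\ge3$, this exceeds the value $NGm^2/4$ at which the equilibrium partition function diverges [2].

## 5 The case of a harmonic trap

Let each cluster also feel the potential $m_\alpha\omega_0^2r_\alpha^2/2$. This adds the drift $-\nu\mathbf r_\alpha/2$, with $\nu=2\omega_0^2/\xi$. The transformation (6) maps mergers to mergers, so it carries all the preceding results over to this case.

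Take $t_0=1/\nu$, so that $g_{t_0}$ is the Boltzmann distribution of the ideal gas in the trap. Given the partition, the clusters then keep this Boltzmann distribution at all times. The function $q$ becomes $e^{-\nu t}$, and two clusters merge at the constant rate

$$
\nu\,a_{\alpha\gamma}=\frac{G\omega_0^2}{\xi k_BT}\,m_\alpha m_\gamma. \tag{37}
$$

The partition is exactly the time-homogeneous multiplicative coalescent.

From an arbitrary initial configuration, Eq. (36) becomes

$$
1-\chi_D(t)\sim C(x)\,\nu^{T_e/T}\,e^{-\nu(T_e/T)t}. \tag{38}
$$

Confinement makes the decay exponential, as was found in [1] for two particles in a box.

## 6 By-product: the growth of the condensate for $N\to+\infty$

We return to the unconfined system with Gaussian initial positions and equal masses $m=M/N$. We let $N\to+\infty$ at fixed $M$, $t_0$, $D=\kappa/m$ and

$$
a=\frac{\beta GMm}{2}=\frac{2T_c}{T},\qquad k_BT_c=\frac{GMm}{4}.
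$$

Then $\mathcal G_t$ is the Erdős–Rényi graph with link probability $p=1-q(t)^{a/N}$, and

$$
Np\longrightarrow c(t)=a\ln(1+t/t_0). \tag{39}
$$

We use three classical facts [18].

1. If $Np\to c$, the fraction of vertices in components of size $k$ converges in probability to $b_k=(kc)^{k-1}e^{-kc}/k!$.
2. The fraction in the largest component converges in probability to $\eta_0=1-\sum_kb_k$. This is the largest root of $1-\eta_0=e^{-c\eta_0}$, and it is positive if and only if $c>1$.
3. If $Np-\ln N\to y$, the probability that the graph is connected tends to $\exp(-e^{-y})$.

Let $\varphi$ be bounded and Lipschitz, and consider $\sum_\alpha m_\alpha\varphi(\mathbf r_\alpha)$ at time $t$. Given the partition, a cluster of $k$ particles is Gaussian with variance $2D(t+t_0)/k$ per coordinate.

The clusters of size at most $k_0$ contribute a conditional variance at most $\|\varphi\|_\infty^2M^2k_0/N$, and their conditional mean converges by the first fact. For the larger clusters, replacing $\varphi(\mathbf r_\alpha)$ by $\varphi(\mathbf 0)$ produces a mean error $O(k_0^{-1/2})$. We let $N\to+\infty$ and then $k_0\to+\infty$. At every time $t$, the mass distribution converges weakly, in probability, to

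$$
\rho(\mathbf r,t)=M\eta_0\,\delta(\mathbf r)+M\sum_{k\ge1}\frac{k\,b_k}{4\pi D(t+t_0)}\,e^{-kr^2/4D(t+t_0)}. \tag{40}
$$

By the second fact, the Dirac peak is the giant component.

The series can be summed. Let $\eta$ be the fraction of the mass within the radius $r$, and set $v=r^2/4D(t+t_0)$. Then

$$
c(1-\eta)=\mathcal T(ce^{-c-v}),\qquad \mathcal T(y)=\sum_{k\ge1}\frac{k^{k-1}}{k!}\,y^k .
$$

The tree function $\mathcal T$ satisfies $\mathcal Te^{-\mathcal T}=y$ for $0\le y\le1/e$. The profile is therefore given, before and after the collapse, by

$$
r^2=4D(t+t_0)\big[-\ln(1-\eta)-c(t)\,\eta\big],\qquad \eta_0\le\eta<1. \tag{41}
$$

The Dirac peak appears when $c=1$, that is, at

$$
t_{coll}=t_0\big(e^{T/2T_c}-1\big). \tag{42}
$$

At that time, Eq. (41) gives $\eta\propto r$, and so $\rho\propto1/r$, near the origin. Afterwards, the mass $M_0=M\eta_0$ of the peak obeys

$$
1-\frac{M_0}{M}=\Big(1+\frac t{t_0}\Big)^{-aM_0/M}. \tag{43}
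$$

In particular, $1-M_0/M\sim(t/t_0)^{-a}$ for $t\to+\infty$.

At the time $t=t_0sN^{1/a}$, we have $Np=\ln N+a\ln s+o(1)$. By the third fact, the time of total coalescence has a Fréchet limit law:

$$
\lim_{N\to+\infty}\chi_D\big(t_0\,s\,N^{1/a}\big)=\exp(-s^{-a}),\qquad s>0. \tag{44}
$$

The density (40) is not a solution of the Smoluchowski–Poisson system. A finite fraction of the particles has merged at any positive time, and merged particles diffuse more slowly. Accordingly, the coalescing gas collapses at every temperature. Its saturation exponent $a=2T_c/T$ is nevertheless the one derived in [1] for the Smoluchowski–Poisson system by neglecting the self-gravity of the halo.

## 7 Conclusion

We have extended the exact solution of [1] from two particles to any number of particles, with arbitrary masses and at any temperature. The solution rests on two properties of the logarithmic potential. Its harmonicity and homogeneity keep a Gaussian distribution Gaussian between collisions. The Poisson equation then makes the flux into each collision a Gaussian of the same family. The $N$-body dynamics thereby reduces to a random graph with independent links.

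The formulas valid at all times require isotropic initial positions. For other initial positions, we have obtained the large time asymptotics, with an amplitude in closed form only for the absence of collisions. Beyond the first collision, our results concern the merging rule. They do not describe the reflecting or mixed boundary conditions also considered in [1].

## Appendix A: Relaxation within a fixed partition

We prove Eq. (31), omitting the index $\sigma$. For a single cluster, $h=1$ and the same argument applies.

Let $Y$ be the repulsive gas. By scale invariance and Eq. (6), the process $(se^u)^{-1/2}Y_{s(e^u-1)}$, indexed by $u\ge0$, has the generator

$$
L^+-\tfrac12\sum_\alpha\mathbf r_\alpha\cdot\nabla_\alpha=\kappa\big[\Delta+\nabla\ln(hg_1)\cdot\nabla\big].
$$

It is never killed. By Eq. (9), its transition probability has the form $\ell_u(z,z')\Lambda(dz')$, where $\Lambda(dz)=hg_1\,dz/Z$ and $\ell_u$ is symmetric and strictly positive. Its semigroup $Q_u$ is thus a self-adjoint Markov semigroup on $L^2(\Lambda)$.

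If $Q_u\phi=\phi$, then

$$
\iint[\phi(z)-\phi(z')]^2\,\ell_u(z,z')\,\Lambda(dz)\,\Lambda(dz')=0,
$$

so $\phi$ is constant. The spectral theorem now gives $Q_u\phi\to\int\phi\,d\Lambda$ in $L^2(\Lambda)$ as $u\to+\infty$. For bounded $\phi$, the convergence also holds in $L^1(g_1dz)$, because $g_1dz$ is absolutely continuous with respect to $\Lambda$ and $|Q_u\phi|\le\|\phi\|_\infty$.

Set $x=\sqrt s\,z$, $y=\sqrt{s+t}\,z'$ and $e^u=1+t/s$. Equation (11) and the homogeneity of $h$ give

$$
p_t^-(x,y)\,dy=e^{-Au}\,\frac{h(z)}{h(z')}\,\ell_u(z,z')\,\Lambda(dz'). \tag{45}
$$

By assumption, $f(x)\,dx=\phi(z)g_1(z)\,dz$ with $\phi$ bounded. Integrating Eq. (45) against $f$ and using the symmetry of $\ell_u$, we obtain

$$
\mathbb P_f\big(\tau>t,\ X_t/\sqrt{s+t}\in dz'\big)=e^{-Au}\,(Q_u\phi)(z')\,g_1(z')\,dz'. \tag{46}
$$

As $t\to+\infty$, we have $t^Ae^{-Au}\to s^A$. By homogeneity, $s^A\int\phi\,d\Lambda=Z^{-1}\int fh$. Finally, dilations act continuously on $L^1$, so shifting $t$ by a constant in the rescaling does not change the limit. This proves Eq. (31).

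## Appendix B: Check of consistency for $N=2$

For $N=2$, we have $I_0=\mu r_0^2$, $\kappa=\mu D$ and $z=r_0^2/4Dt$. Equation (26) gives $\chi=F_1(a,z)$, which is Eq. (8).

An integration by parts in Eq. (24) yields $zF_2=(z-a)F_1+z^ae^{-z}/\Gamma(a)$. Equation (27) then becomes

$$
\langle I\rangle=\mu\big[r_0^2+4D(1-a)t\big]\chi(t)+\frac{4\mu Dt}{\Gamma(a)}\,z^ae^{-z},
$$

which is the expression found in [1].

Lastly, $Z=(4D)^a\,\Gamma(a+1)$. Equation (34) thus gives $\chi\sim z^a/\Gamma(a+1)$, in agreement with Eq. (8).
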